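# A short proof of multiplicity one for GL₄×GL₂, for GU(2,2)×GU(1,1), and for unitary Shalika models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Ge recently proved multiplicity one, for all irreducible representations over a $p$-adic field, for the pair $(\mathrm{GL}_4\times \mathrm{GL}_2,\ \mathrm{GL}_2\times \mathrm{GL}_2)$, for its unitary similitude analogue, and for Shalika models of $\mathrm{GU}(2,2)$ with arbitrary coefficients. We give short proofs of all three theorems. The first two follow from one argument, based on Plücker coordinates and a Fourier transform, which classifies no orbits. The third is proved directly, without theta correspondence.

## 1. Introduction

### 1.1. The theorems

Let $F$ be a non-archimedean local field of characteristic zero, with integers $\mathcal O$, uniformizer $\varpi$ and $q=|\varpi|^{-1}$. Let $\psi$ be a nontrivial additive character of $F$. Let $E$ be a quadratic field extension of $F$, or $E=F\times F$. Put $E^1=\{z:z\bar z=1\}$, and fix $\delta\in E^\times$ with $\bar\delta=-\delta$.

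For $x\in\mathcal A=M_2(E)$ put
$$x^\iota=\operatorname{tr}(x)-x,\qquad x^*=\bar x^{\,\iota}.$$
Both maps are anti-involutions, and $x^\iota x=\det x$. The map $*$ is the adjoint for the hyperbolic Hermitian form with matrix $\mathsf B=\delta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On $M_2(\mathcal A)=M_4(E)$ put
$$\begin{pmatrix}A&B\\C&D\end{pmatrix}^{*}=\begin{pmatrix}A^*&C^*\\B^*&D^*\end{pmatrix},\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}^{\#}=\begin{pmatrix}d^*&b^*\\c^*&a^*\end{pmatrix}.$$
Define three similitude groups, each with multiplier $\lambda$:
$$L=\{l\in\mathcal A: l^*l\in F^\times\},\quad G=\{g\in M_2(\mathcal A):g^*g\in F^\times\},\quad G'=\{g\in M_2(\mathcal A):g^\#g\in F^\times\}.$$
If $E$ is a field, then $L=\mathrm{GU}(1,1)$, and $G$ and $G'$ are two realizations of $\mathrm{GU}(2,2)$. Put
$$m(l)=\operatorname{diag}(l,l),\qquad \mathfrak n=\{u\in\mathcal A:u^*=-u\},\qquad n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.$$

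**Theorem A.** Every irreducible admissible representation of $\mathrm{GL}_4(F)\times \mathrm{GL}_2(F)$ has at most one linear form, up to scalars, invariant under $\{(\operatorname{diag}(a,b),b):a,b\in \mathrm{GL}_2(F)\}$.

**Theorem B.** Let $H=\{(\operatorname{diag}(u,h),h):u,h\in L,\ \lambda(u)=\lambda(h)\}$. Every irreducible admissible representation $\pi$ of $G\times L$ satisfies $\dim\operatorname{Hom}_H(\pi,\mathbb C)\le 1$.

**Theorem C.** Let $E$ be a field, and put $\xi(n(u))=\psi(\delta\operatorname{tr}u)$ for $u\in\mathfrak n$. For all irreducible admissible representations $\Pi$ of $G'$ and $\sigma$ of $L$,
$$\dim\operatorname{Hom}_{m(L)n(\mathfrak n)}(\Pi,\sigma\boxtimes\xi)\le1.$$

With $E$ a field in Theorem B, these are the three main theorems of [Ge1]. For Theorem C, choose a basis in which the coefficient form of [Ge1] has matrix $\mathsf B$. Conjugation by $\operatorname{diag}(1,\delta\mathsf B)$ and a rescaling of $\psi$ then turn the Shalika data there into ours.

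If $E=F\times F$, taking the first component and the multiplier gives $G\simeq \mathrm{GL}_4(F)\times F^\times$ and $L\simeq \mathrm{GL}_2(F)\times F^\times$. Extending representations trivially to the factors $F^\times$ shows that Theorem A follows from the split case of Theorem B.

### 1.2. Earlier work, and what is new

These pairs are Models 1 and 2 of Wan–Zhang. Multiplicity formulas for tempered representations are in [PWZ] and [WZ]. The general theorems are due to Ge [Ge1], whose proof is the only earlier one I know.

For Theorems A and B, Ge uses generalized Harish-Chandra descent. For each pair he classifies nine families of closed orbits, using quiver stability and, in the unitary case, Galois cohomology. He then computes their normal representations and treats them case by case, with finite parts of zeta distributions in the hardest cases. For Theorem C he uses similitude theta correspondence, the conservation relation, stability of doubling $\gamma$-factors and the Langlands classification.

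**What is new here is the proofs**, which give the same theorems and use none of these ingredients.

- *Theorems A and B (§4).* Away from the vertex of a Plücker cone, dividing by $\mathrm{SL}_2(F)^2$ reduces the problem to a known elementary lemma on pairs of $2\times2$ matrices. At the vertex, an explicit formula linearizes the problem. A dilation then has eigenvalues only in $\{1,q^2\}$ on the distributions to be excluded, while the Fourier transform replaces an eigenvalue $\kappa$ by $q^8/\kappa$.
- *Theorem C (§5).* The same lemma handles the open Bruhat cell. Stabilizers remove everything else except one family of orbits, which is too thin to support a matrix coefficient.

The framework is that of Gelfand–Kazhdan [GK]. Lemma 2 is known from Prasad's work [Pr, §4]. Playing homogeneity against the Fourier transform is a classical idea; see [JR] and [AGRS]. Lemma 5 is a special case of the wave front theorem [AGS, Theorem A], and the argument we give goes back to Howe [Ho]. That theorem is used to remove strata in [Ge2], for other models including the Shalika model of $\mathrm{GL}_4$. We prove both lemmas in full.

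## 2. Standard tools

All spaces are second countable, locally compact and totally disconnected. Write $\mathcal S(X)=C_c^\infty(X)$; distributions are linear forms on it. Distributions on a closed subset of $X$ are the same as distributions on $X$ supported there. Since $\mathcal S(X\times Y)=\mathcal S(X)\otimes\mathcal S(Y)$, invariance statements persist when we add variables on which the group acts trivially.

Let a group $\Gamma$ act on $X$, and let $\chi$ be a unitary character of $\Gamma$. Call $T$ *equivariant* if $T(f\circ\gamma^{-1})=\chi(\gamma)T(f)$ for all $\gamma$ and $f$. We use the following facts.

**(T1) Localization** [Be, §1.4]. Given a continuous $\Gamma$-invariant map $X\to Y$, the equivariant distributions supported on single fibres span a weakly dense subspace of all equivariant distributions.

**(T2) Frobenius descent** [Be, §1.5]. Let $X\to\Gamma/\Gamma_0$ be continuous and equivariant, with $\Gamma$ and $\Gamma_0$ unimodular. Then equivariant distributions on $X$ correspond bijectively to $\Gamma_0$-equivariant distributions on the fibre over the base point.

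**(T3) Stabilizer criterion** [BZ, Theorem 6.9 and §6.15, Theorem A]. Suppose the action comes from an algebraic action of a linear algebraic group, and $X$ is an invariant locally closed set of $F$-points. If $\chi$ is nontrivial on the stabilizer of every point of $X$, then every equivariant distribution on $X$ is zero. (On a single orbit, a nonzero one would force $\chi$ to be positive, hence trivial, on the stabilizer.)

**(T4) Principal bundles.** Let $S\subset\ker\chi$ be a closed normal subgroup whose Haar measure is preserved by $\Gamma$-conjugation. If $X\to Y$ is a locally trivial principal $S$-bundle, integration over $S$ identifies the equivariant distributions on $X$ and on $Y$. This is the uniqueness of Haar measure.

**(T5) Contragredients.** On each of $L,G,G'$ put
$$\theta(g)=\lambda(g)^{-1}\bar g,\qquad \tau(g)=\theta(g)^{-1}.$$
Then $\pi\circ\theta\simeq\pi^\vee$ for every irreducible admissible $\pi$.

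For split $E$, (T5) is the Gelfand–Kazhdan theorem [BZ, Theorem 7.3]. For a field $E$, [RV, Theorem B] gives this property for $g\mapsto\lambda(g)^{-1}jgj^{-1}$, where $j$ is an anti-unitary involution. Taking $jv=\operatorname{diag}(1,-1,\dots,1,-1)\bar v$ gives $\theta$ up to an inner automorphism.

On $L$ we have $\tau(l)=l^\iota$. On $G$ and $G'$ respectively,
$$\tau\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}A^\iota&C^\iota\\B^\iota&D^\iota\end{pmatrix},\qquad \tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d^\iota&b^\iota\\c^\iota&a^\iota\end{pmatrix}.$$

We also record the structure of $L$. The equation $l^*l=\lambda(l)$ reads $\bar l=(\lambda(l)/\det l)\,l$. Hence $\mathrm{GL}_2(F)=\{l\in L:\det l=\lambda(l)\}$, and $L=E^\times \mathrm{GL}_2(F)$ by Hilbert 90. Put $U=\{l\in L:\lambda(l)=1\}$. The map $\det:U\to E^1$ has kernel $\mathrm{SL}_2(F)$. It is onto, because $\operatorname{diag}(s,\bar s^{-1})\in U$.

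### The Gelfand–Kazhdan criterion

Let $(\mathbf G,N,\xi)$ be either $(G,\operatorname{diag}(U,1),1)$ or $(G',n(\mathfrak n),\xi)$. Put
$$\mathbf H=\{(n\,m(l),l):n\in N,\ l\in L\}\subset\mathbf G\times L,$$
with the character $\xi(n)$. In the first case $\mathbf H=H$. In the second case, the space in Theorem C embeds in $\operatorname{Hom}_{\mathbf H}(\Pi\boxtimes\sigma^\vee,\xi)$.

Call a distribution $T$ on $\mathbf G$ *odd* if, in the notation of generalized functions,
$$T\big(n\,m(l)\,g\,m(l)^{-1}n'\big)=\xi(nn')\,T(g),\qquad T(\tau g)=-T(g)$$
for all $n,n'\in N$ and $l\in L$. Say that $T$ *belongs to* a representation $\Pi$ if $T(f)=0$ whenever $\Pi(f)=0$.

**Lemma 1.** Let $\pi=\Pi\boxtimes\sigma$ be an irreducible admissible representation of $\mathbf G\times L$. If every odd distribution belonging to $\Pi$ is zero, then $\dim\operatorname{Hom}_{\mathbf H}(\pi,\xi)\le1$.

*Proof.* We have $\theta(\mathbf H)=\mathbf H$ and $\xi\circ\theta=\xi^{-1}$. By (T5),
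$$\operatorname{Hom}_{\mathbf H}(\pi,\xi)\simeq\operatorname{Hom}_{\mathbf H}(\pi^\vee,\xi^{-1}).$$
Suppose $\ell$ and $\ell'$ are nonzero elements of these two spaces. Smoothing by test functions gives equivariant surjections $f\mapsto\pi(f)\ell'$ onto $\pi$ and $f\mapsto\pi^\vee(f)\ell$ onto $\pi^\vee$. Put $\Phi(f)=\ell(\pi(f)\ell')$. With $\check f(x)=f(x^{-1})$, we have
$$\Phi(h_1xh_2)=\xi(h_1h_2)\Phi(x)\quad(h_1,h_2\in\mathbf H),\qquad \Phi(f_1*f_2)=\langle\pi(f_2)\ell',\pi^\vee(\check f_1)\ell\rangle .$$

The first identity gives $\Phi(g,l)=T(g\,m(l)^{-1})$ for a distribution $T$ on $\mathbf G$ such that $T-T\circ\tau$ is odd. We have $T(f)=\Phi(f\otimes e)$, where $e$ is the normalized indicator of a sufficiently small compact open subgroup of $L$. So $T$ belongs to $\Pi$. So does $T\circ\tau$, since (T5) identifies $\Pi(f\circ\tau)$ with the transpose of $\Pi(f)$. By hypothesis $T\circ\tau=T$. As $T$ is invariant under conjugation by $m(L)$, it follows that $\Phi\circ\tau=\Phi$.

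The second identity now gives
$$\pi(f)\ell'=0\iff\Phi(f_1*f)=0\ \ \forall f_1\iff\Phi((f\circ\tau)*f_1)=0\ \ \forall f_1\iff\pi^\vee(f\circ\theta)\ell=0 .$$
Thus the kernel of $f\mapsto\pi(f)\ell'$ does not depend on $\ell'$. By Schur's lemma, $\ell'$ is unique up to a scalar. ∎

## 3. Planes and pairs of matrices

**Lemma 2.**

(a) On a nondegenerate quadratic plane $P$ over $F$, every $\mathrm{SO}(P)$-invariant distribution is $\mathrm O(P)$-invariant.

(b) Every distribution on $\mathcal A$ invariant under conjugation by $\mathrm{GL}_2(F)$ is invariant under $\iota$.

(c) Let $\epsilon\in E^1$. Suppose a distribution on $\mathcal A\times E\times F$ is invariant under $\mathrm{GL}_2(F)$-conjugation in the first variable and under $E^1$ in the second. Then it is invariant under $(x,\beta,t)\mapsto(x^\iota,\epsilon\bar\beta,t)$.

*Proof.* (a) We must show that an $(\mathrm O(P),\det)$-equivariant $T$ is zero. A zero or anisotropic vector is fixed by a reflection. By (T3), we may therefore assume that $P=F^2$ with the form $xy$, and that $T$ is supported on the two axes.

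Away from the origin, $T$ equals $\kappa\,d^\times x$ on one axis and $-\kappa\,d^\times y$ on the other, for some constant $\kappa$. By invariance, $T$ kills $1_{\mathcal O\times\mathcal O}-1_{\varpi\mathcal O\times\varpi^{-1}\mathcal O}$. On the axes this function equals $1_{\mathcal O^\times\times0}-1_{0\times\varpi^{-1}\mathcal O^\times}$, so $2\kappa=0$. Hence $T$ is supported at the origin, and so $T=0$.

(b) Put $\mathfrak s=\mathfrak{sl}_2(F)$, with the quadratic form $\det$. Then $\mathcal A=E\oplus\mathfrak s\oplus\delta\mathfrak s$. Conjugation and $\iota$ fix $E$. On $\mathfrak s$, conjugation gives all of $\mathrm{SO}(\mathfrak s)$, and $\iota=-1$. So we must show that an $(\mathrm O(\mathfrak s),\det)$-equivariant distribution $T$ on $\mathfrak s\times\mathfrak s=\{(x,y)\}$ is zero.

On the open set $\det x\ne0$, fix $\det x$ by (T1) and then fix $x$ by (T2). What remains is $\mathrm O(x^\perp)$ acting on $Fx\oplus x^\perp$, to which (a) applies. So $\det x=0$ on the support of every equivariant distribution.

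The maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x+y,y)$ commute with $\mathrm O(\mathfrak s)$. Hence also $\det y=\det(x+y)=0$ on $\operatorname{supp}T$. For such points, $x$ and $y$ lie on one isotropic line, so a reflection fixes both. By (T3), $T=0$.

(c) Apply (b) in the first variable, and (a) to the norm form of $E$ in the second. ∎

## 4. Proof of Theorems A and B

In this section $E$ may be split or a field. Let
$$K=\{(u,v,h)\in L^3:\lambda(u)=\lambda(v)=\lambda(h),\ \det u=\det v\}$$
act on $M_2(\mathcal A)$ by $g\mapsto\operatorname{diag}(u,h)\,g\operatorname{diag}(v,h)^{-1}$. Extend $\tau$ from $G$ to $M_2(\mathcal A)$ by its block formula. Put $\Gamma=K\rtimes\langle\tau\rangle$, with $\chi|_K=1$ and $\chi(\tau)=-1$. The normal subgroup $S=\mathrm{SL}_2(F)\times \mathrm{SL}_2(F)\times1$ satisfies the hypothesis of (T4).

Odd distributions on $G$ are equivariant. By Lemma 1, Theorems A and B follow from the next statement.

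**Proposition 3.** Every equivariant distribution on $G$ is zero.

### Plücker coordinates

Write $B\in\mathcal A$ as $B_1+\delta B_2$ with $B_i\in M_2(F)$. Let $r(B)$ be the rank of the $2\times4$ matrix $(B_1\ B_2)$. Its six maximal minors are $\det B_1$, $\det B_2$ and, up to sign, the entries of $P=B_1^\iota B_2$. Moreover
$$B^*B=\det B_1-\delta^2\det B_2+\delta(P-P^\iota),\qquad \det B=\det B_1+\delta^2\det B_2+\delta(P+P^\iota).$$
So $p(B)=(B^*B,\det B)$ is the Plücker vector of $(B_1\ B_2)$, after an invertible linear change of coordinates. In the new coordinates, the Plücker quadric $\det P=\det B_1\det B_2$ is
$$\mathcal C=\{(M,\beta)\in\mathcal A\times E:\ M^*=M,\ \det M=\beta\bar\beta\}.$$
The usual description of the Grassmannian of planes in $F^4$ gives:

**(P)** We have $r(B)=2$ if and only if $p(B)\neq0$. The map $p$ makes $\{B:r(B)=2\}$ a principal bundle over $\mathcal C\setminus\{0\}$ for left multiplication by $\mathrm{SL}_2(F)$.

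For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G$, put $\mu=\lambda(g)$ and $(M,\beta)=p(B)$. From $g^*g=gg^*=\mu$ we get
$$D^*D=\mu-M,\qquad AA^*=\mu-BB^*,\qquad B^*A+D^*C=0.\tag{1}$$
The group $K$ conjugates $M$, and $\tau$ replaces it by $(\mu-DD^*)^\iota$. So the map
$$g\longmapsto(\mu,\ \det g,\ \operatorname{tr}M,\ \det M)$$
is $\Gamma$-invariant. By (T1), it suffices to prove Proposition 3 on each nonempty fibre $X$ of this map.

### Step 1. Fibres with $(\operatorname{tr}M,\det M)=(t_1,t_2)\ne(0,0)$

We claim that $g\mapsto(D,\beta)$ makes $X$ a principal $S$-bundle over
$$Q=\{(D,\beta)\in\mathcal A\times E:\ \operatorname{tr}(\mu-D^*D)=t_1,\ \det(\mu-D^*D)=\beta\bar\beta=t_2\}.$$

By Witt's theorem, the isometry group $\{g\in G:\lambda(g)=1\}$ acts transitively on the block columns $(B,D)$ with $B^*B+D^*D=\mu$. For split $E$, this is the transitivity of $\mathrm{GL}_4(F)$ on pairs of maps $F^2\to F^4\to F^2$ with composite $\mu$. The stabilizers are conjugate to $\operatorname{diag}(U,1)$. Since $\det U=E^1$, the isometries of determinant one are still transitive.

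Hence, for fixed $\mu$ and $\det g$, the map $g\mapsto(B,D)$ is a principal bundle over these columns for the second factor of $S$. On $X$ we have $p(B)\ne0$. By (P), $(B,D)\mapsto(D,\beta)$ is then a principal bundle over $Q$ for the first factor. This proves the claim.

Next we compute the action on $Q$. The element $(u,v,h)$ acts by
$$(D,\beta)\mapsto(hDh^{-1},\ \beta\det u/\det h).$$
So the elements $(h,h,h)$ with $h\in \mathrm{GL}_2(F)$ conjugate $D$ and fix $\beta$. The elements $(u,u,1)$ with $u\in U$ fix $D$ and multiply $\beta$ by arbitrary elements of $E^1$.

For $\tau$, take determinants in
$$g\begin{pmatrix}C^*&0\\D^*&1\end{pmatrix}=\begin{pmatrix}0&B\\\mu&D\end{pmatrix}.$$
This gives $\det C=\epsilon\bar\beta$, where $\epsilon=\det g/\mu^2\in E^1$ is constant on $X$. So $\tau$ acts on $Q$ by $(D,\beta)\mapsto(D^\iota,\epsilon\bar\beta)$.

The set $Q$ is closed in $\mathcal A\times E$. By Lemma 2(c) and (T4), every equivariant distribution on $X$ is zero.

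### Step 2. Fibres with $\operatorname{tr}M=\det M=0$ embed in a vector bundle

Put
$$\mathcal V=\left\{\begin{pmatrix}a&B\\C&z\end{pmatrix}:\ a^*a=z^*z=\mu,\ \ B^*a+z^*C=0\right\}.$$
The last equation says $C=-\mu^{-1}zB^*a$. So $(a,z,B)$ are coordinates on $\mathcal V$, with $B\in\mathcal A$ arbitrary. The equation is also equivalent to $aC^*+Bz^*=0$, which shows that $\tau$ preserves $\mathcal V$. So does $K$, and the actions are
$$(u,v,h):(a,z,B)\mapsto(uav^{-1},\,hzh^{-1},\,uBh^{-1}),\qquad \tau:(a,z,B)\mapsto(a^\iota,\,z^\iota,\,-\mu^{-1}a^\iota\bar Bz^\iota).\tag{2}$$
On $(z,M,\beta)$, where again $(M,\beta)=p(B)$, they induce
$$(z,M,\beta)\mapsto(hzh^{-1},\,hMh^{-1},\,\beta\det u/\det h),\qquad (z,M,\beta)\mapsto(z^\iota,\,zM^\iota z^{-1},\,\epsilon\bar\beta),\tag{3}$$
where now $\epsilon=\det a\det z/\mu^2\in E^1$.

Let $\mathcal N\subset M_2(\mathcal A)$ be the closed set of block matrices with $\operatorname{tr}B^*B=\det B^*B=0$. On $\mathcal N$, both $M=B^*B$ and $M'=BB^*$ have square zero. Define $\Psi:\mathcal N\to\mathcal N$ by keeping $B$ and $C$ and replacing $A$ and $D$ with
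$$a=\Big(1+\frac{M'}{2\mu}\Big)A,\qquad z=D\Big(1+\frac{M}{2\mu}\Big).$$
This is a homeomorphism; its inverse is obtained by changing the two signs. For $g\in X$, the relations (1) give
$$z^*z=\Big(1+\frac M\mu\Big)(\mu-M)=\mu,\qquad aa^*=\mu,\qquad z^*C=-\Big(1+\frac{M}{2\mu}\Big)B^*A=-B^*a .$$
Thus $\Psi(X)$ is a closed subset of $\mathcal V$.

The set $\mathcal V\cap\mathcal N$ is $\Gamma$-stable by (3). On it,
$$\Psi^{-1}(y)=y+\tfrac12\operatorname{diag}(Bz^{-1}C,\ Ca^{-1}B),$$
and this formula commutes with $K$ and with $\tau$. So $\Psi:X\to\mathcal V$ is an equivariant closed embedding. It remains to show that every equivariant distribution on $\mathcal V$ is zero.

### Step 3. Dilation and Fourier transform

By (T1) we may fix $\det a$ and $\det z$. Multiplication by $s\in E^\times$ commutes with $\Gamma$, replaces $\mu$ by $s\bar s\mu$, and multiplies $\det z/\mu$ by $s/\bar s$. So we may assume $\det z=\mu$. Our space is now
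$$Y=a_0\mathrm{SL}_2(F)\times Z\times\mathcal A,\qquad Z=\{z\in \mathrm{GL}_2(F):\det z=\mu\},$$
for some $a_0\in L$, and $\epsilon$ is constant. Let $Y_i$ be the subset where $r(B)=i$.

*Every equivariant distribution on $Z\times\mathcal C$, for the action (3), is zero.* Indeed, write $M=t+\delta M_0$ with $t\in F$ and $M_0\in\mathfrak{sl}_2(F)$. The map
$$(z,M,\beta)\longmapsto(z+\delta zM_0,\ \beta,\ t)\in\mathcal A\times E\times F$$
is a closed embedding that respects conjugation by $\mathrm{GL}_2(F)$ and the action of $E^1$. It turns $\tau$ into $(x,\beta,t)\mapsto(x^\iota,\epsilon\bar\beta,t)$, because $z^\iota\cdot zM_0^\iota z^{-1}=(zM_0)^\iota$. So Lemma 2(c) applies as in Step 1.

Define $(\rho f)(a,z,B)=f(a,z,\varpi B)$ on $\mathcal S(Y)$. This commutes with $\Gamma$, since (2) is $F$-linear in $B$. We claim that every equivariant distribution $T$ on $Y$ satisfies
$$T\circ(\rho-1)^2(\rho-q^2)=0.\tag{4}$$

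*Rank two.* By (P) and (T4), $T|_{Y_2}$ comes from an equivariant distribution $T'$ on $Z\times(\mathcal C\setminus\{0\})$. There $\rho$ becomes dilation of $\mathcal C$ by $\varpi^2$. For every $\varphi\in\mathcal S(Z\times\mathcal C)$, the function $\rho\varphi-\varphi$ vanishes on $Z\times\{0\}$. So $\varphi\mapsto T'(\rho\varphi-\varphi)$ is an equivariant distribution on all of $Z\times\mathcal C$, and is therefore zero. Hence $T\circ(\rho-1)$ is supported on $Y_0\cup Y_1$.

*Rank one.* Map $Y_1$ to $Z\times\mathbb P^3(F)$ by $z$ and the row space of $(B_1\ B_2)$. Each fibre is a single $S$-orbit $a_0\mathrm{SL}_2(F)\times(F^2\setminus\{0\})$. Its $S$-invariant distributions are the multiples of Haar measure times Lebesgue measure, and these are killed by $\rho-q^2$. By (T1), so is every $S$-invariant distribution on $Y_1$. Hence $T\circ(\rho-1)(\rho-q^2)$ is supported on $Y_0$.

*Rank zero.* Dilation fixes $Y_0$ pointwise. This proves (4).

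Finally, $\operatorname{tr}(B^*B)=2(\det B_1-\delta^2\det B_2)$ is a nondegenerate quadratic form on the $8$-dimensional $F$-space $\mathcal A$. By (2) and (3), $\Gamma$ maps the fibres $\{(a,z)\}\times\mathcal A$ to one another by linear isometries. So the Fourier transform $\mathcal F$ in the variable $B$, taken with respect to this form, is an automorphism of $\mathcal S(Y)$ commuting with $\Gamma$. It satisfies $\mathcal F\rho=q^8\rho^{-1}\mathcal F$.

Suppose there is a nonzero equivariant distribution on $Y$. By (4), there is then one with $T\circ\rho=\kappa T$ and $\kappa\in\{1,q^2\}$. The distribution $T\circ\mathcal F$ is nonzero and equivariant, with eigenvalue $q^8/\kappa\in\{q^8,q^6\}$. This contradicts (4).

Proposition 3 is proved, and with it Theorems A and B. ∎

## 5. Proof of Theorem C

This section is independent of §4. Now $E$ is a field. We write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G'$ and $\mu=\lambda(g)$, so that
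$$c^*a+a^*c=0,\qquad cd^*+dc^*=0,\qquad d^*a+b^*c=\mu.\tag{5}$$
Put $N=n(\mathfrak n)$. Let $\Gamma^+=L\ltimes(N\times N)$ act by $g\mapsto n(u)m(l)\,g\,m(l)^{-1}n(v)$, with the character $\chi=\psi(\delta\operatorname{tr}(u+v))$. Put $\Gamma=\Gamma^+\rtimes\langle\tau\rangle$ and $\chi(\tau)=-1$. The odd distributions are exactly the equivariant ones.

### The open cell

If $c$ is invertible, then
$$g=n(ac^{-1})\begin{pmatrix}0&\mu\,(c^*)^{-1}\\c&0\end{pmatrix}n(c^{-1}d).$$
Apply (T2) to the map $g\mapsto(ac^{-1},c^{-1}d)\in\mathfrak n\times\mathfrak n$, and then fix $\mu$ and $\det c$ by (T1). What remains is a closed set of matrices $c\in\mathcal A$, on which $L$ acts by conjugation and $\tau$ acts by $\iota$. By Lemma 2(b), **every odd distribution is supported on $\{\det c=0\}$.**

### The singular cells

Call $g$ *harmless* if $\chi$ is nontrivial on its stabilizer in $\Gamma$. This depends only on the orbit of $g$. Each of the following conditions implies that $g$ is harmless.

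**(H1)** $\tau(g)\in\Gamma^+g$.

In this case the stabilizer contains an element $\gamma\notin\Gamma^+$, and hence also its semisimple part $\gamma_s$. Unipotent elements lie in $\Gamma^+$, so $\gamma_s\notin\Gamma^+$. The algebraic homomorphism $\delta\operatorname{tr}(u+v)$, extended to $\Gamma$ by sending $\tau$ to $0$, kills semisimple elements. Therefore $\chi(\gamma_s)=-1$.

**(H2)** $\left(\begin{smallmatrix}e&u\\0&e\end{smallmatrix}\right)g=g\left(\begin{smallmatrix}e&v\\0&e\end{smallmatrix}\right)$ for a nilpotent $e\in M_2(F)$ and some $u,v\in\mathfrak n$ with $\operatorname{tr}u\ne\operatorname{tr}v$.

In this case exponentiating gives a one-parameter subgroup of the stabilizer, on which $\chi$ is $t\mapsto\psi(t\delta\operatorname{tr}(u-v))$.

**Lemma 4.** If $\det c=0$ and $g$ is not harmless, then $g$ lies in the orbit of a matrix
$$g_0=\begin{pmatrix}a_1&0&0&0\\0&0&-\mu/\bar z&0\\0&z&0&0\\0&0&0&\mu/\bar a_1\end{pmatrix}\qquad(a_1,z\in E^\times)$$
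with $a_1/z\in F$.

*Proof.* If $v\in\mathfrak n$ and $cv=0$, then $g\,n(v)g^{-1}=n(\mu^{-1}ava^*)$. Since (H2) fails for $e=0$, we get
$$\operatorname{tr}(ava^*)=\mu\operatorname{tr}v\qquad\text{whenever }v\in\mathfrak n\text{ and }cv=0.\tag{6}$$

Suppose $c=0$. Since $\mathfrak n$ spans $\mathcal A$ over $E$, (6) gives $a^*a=\mu$. So $g\in N\,m(a)$ with $a\in L=E^\times \mathrm{GL}_2(F)$. Such an $a$ is $\mathrm{GL}_2(F)$-conjugate to $a^\iota$, so (H1) holds, a contradiction. Hence $c$ has rank one.

*The double coset $NgN$ is determined by $\mu$, $c$ and $a|_{\ker c}$.* To see this, let $g'$ have the same data. Its upper left block is $a+wc$ for some $w\in\mathcal A$, and $c^*(w+w^*)c=0$ by (5). Choose an idempotent $p\in\mathcal A$ with the same image as $c$. Then $u=wp-p^*w^*+p^*w^*p$ lies in $\mathfrak n$ and satisfies $uc=wc$. So $n(u)g$ and $g'$ have the same multiplier and the same first block column. Therefore $g'\in n(u)gN$.

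Let $\omega(x,y)=\det(x,y)$ on $E^2$, and let $x\otimes y$ denote the matrix $w\mapsto\omega(y,w)x$. Then
$$(x\otimes y)^\iota=-y\otimes x,\qquad \operatorname{tr}(x\otimes y)=\omega(y,x),\qquad k_1(x\otimes y)k_2^\iota=k_1x\otimes k_2y .$$
Write $c=x\otimes y$, so that $\ker c=Ey$ and $\ker c^*=E\bar x$. By (5) there is $s\in E^\times$ with
$$ay=s\bar x,\qquad d^\iota x=\mu\bar s^{-1}\bar y .$$
Put $r=s\bar s/\mu\in F^\times$. Taking $v=y\otimes\bar y$ in (6) gives
$$\omega(\bar y,y)=r\,\omega(x,\bar x).\tag{7}$$

We claim that (H1) holds if there are $h\in M_2(F)$ and $\alpha\in E^\times$ with
$$hx=\alpha y,\qquad \operatorname{tr}h=0,\qquad \det h=-r\alpha\bar\alpha.\tag{8}$$
Indeed, then $h^2=r\alpha\bar\alpha$, so $hy=r\bar\alpha x$. It follows that
$$hc^\iota h^{-1}=-\frac{hy\otimes hx}{\det h}=c,\qquad hd^\iota h^{-1}y=\alpha^{-1}\mu\bar s^{-1}\,\overline{hy}=s\bar x=ay .$$
So $m(h)\tau(g)m(h)^{-1}\in NgN$, which proves the claim. Thus (8) has no solution. We consider three cases.

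*Case 1: $\omega(x,\bar x)\neq0$.* For each $\alpha\in E$ there is a unique $h\in M_2(F)$ with $hx=\alpha y$, and it depends $F$-linearly on $\alpha$. Choose $\alpha\ne0$ with $\operatorname{tr}h=0$. We have $\det h\cdot\omega(x,\bar x)=\alpha\bar\alpha\,\omega(y,\bar y)$. By (7), this solves (8), a contradiction.

In the remaining cases, (7) shows that $x$ and $y$ are both multiples of vectors in $F^2$. So we may take $y\in F^2$ and $x=zx_0$, with $z\in E^\times$ and $x_0\in F^2$.

*Case 2: $x_0$ and $y$ are independent.* Define $h$ by $hx_0=y$ and $hy=rz\bar z\,x_0$. This solves (8) with $\alpha=z$, a contradiction.

*Case 3: $x_0$ and $y$ are dependent.* After conjugating by $\mathrm{SL}_2(F)$ and adjusting $z$, we have $x_0=y=(1,0)^t$. Then $c=ze$ with $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and $ay=a_1y$ with $a_1=s\bar z$. The matrix $g_0$ with these parameters lies in $G'$ and has the same $\mu$, $c$ and $a|_{\ker c}$ as $g$. So $g\in Ng_0N$.

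Put $\nu=\mu/(a_1\bar a_1)$. If $\nu=1$, then $h=\operatorname{diag}(1,-1)$ and $\alpha=z$ solve (8). So $\nu\ne1$. With $\kappa=a_1/z$, direct multiplication gives
$$\begin{pmatrix}e&\operatorname{diag}(\kappa,-\bar\kappa)\\0&e\end{pmatrix}g_0=g_0\begin{pmatrix}e&\nu\operatorname{diag}(-\bar\kappa,\kappa)\\0&e\end{pmatrix}.$$
Since (H2) fails, $(1-\nu)(\kappa-\bar\kappa)=0$. Hence $\kappa\in F$. ∎

### The last family

Let $\mathfrak g\subset M_4(E)$ be the Lie algebra of $G'$. Identify it with its dual by the nondegenerate invariant form $\langle X,Y\rangle=\operatorname{Tr}_{E/F}\operatorname{tr}(XY)$.

**Lemma 5.** Let $T$ belong to an irreducible admissible representation $\Pi$ of $G'$, and let $g_0\in\operatorname{supp}T$. Let $\phi$ be an $F$-valued analytic function near $g_0$ that vanishes on $\operatorname{supp}T$. Then the differential of $Y\mapsto\phi(g_0\exp Y)$ at $0$ is a nilpotent element of $\mathfrak g$.

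*Proof.* Uniformly for $g$ near $g_0$, write
$$\phi(g\exp Y)=\phi(g)+\langle X_g,Y\rangle+O(|Y|^2).$$
Let $\Lambda_k=\mathfrak g\cap\varpi^kM_4(\mathcal O_E)$. For large $k$, $J_k=\exp\Lambda_k$ is a compact open subgroup of $G'$. Fix a large $k_0$ such that $\Pi$ has a nonzero $J_{k_0}$-fixed vector.

Since $g_0\in\operatorname{supp}T$, there are $g\in\operatorname{supp}T$ arbitrarily near $g_0$ and arbitrarily large even $k$ with $T(1_{gJ_k})\ne0$. Put $t=\varpi^{-3k/2}$, so that $|t|q^{-2k}\to0$. For large $k$, the Campbell–Hausdorff formula shows that
$$\eta(\exp Y)=\psi(t\langle X_g,Y\rangle)$$
is a character of $J_k$. The Taylor expansion shows that $\eta(j)=\psi(t\phi(gj))$ for $j\in J_k$.

Let $f(gj)=\eta(j)$ on $gJ_k$, and $f=0$ elsewhere. Then $f=1_{gJ_k}$ on $\operatorname{supp}T$. So $T(f)\neq0$, and therefore $\int_{J_k}\eta(j)\Pi(j)\,dj\ne0$.

By irreducibility, this operator is nonzero on a vector fixed by some conjugate $xJ_{k_0}x^{-1}$. Hence $\eta$ is trivial on $J_k\cap xJ_{k_0}x^{-1}$. Writing $\perp$ for annihilators under $\psi(\langle\cdot,\cdot\rangle)$, we obtain
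$$tX_g\in(\Lambda_k\cap x\Lambda_{k_0}x^{-1})^\perp=\Lambda_k^\perp+x\Lambda_{k_0}^\perp x^{-1}.$$
So $X_g$ is within $O(q^{-k/2})$ of a conjugate of a matrix of size $O(q^{-3k/2})$. Letting $g\to g_0$ and $k\to\infty$ shows that $X_{g_0}$ has the same characteristic polynomial as $0$. ∎

*Proof of Theorem C.* Suppose $T\ne0$ is odd and belongs to $\Pi$. Its support lies in $\{\det c=0\}$. The non-harmless points of $\operatorname{supp}T$ are dense in it, by (T3) applied to the complement of their closure. In particular, $\operatorname{supp}T$ contains a point $g_0$ as in Lemma 4.

On the orbit of any such point we have $c\in zM_2(F)$ and
$$\det g=\mu^2\frac{a_1z}{\bar a_1\bar z}=\mu^2\frac{z^2}{\bar z^2}.$$
The entry $g_{32}$ lies in the block $c$. So the equation $\det g\cdot\bar g_{32}^{\,2}=\lambda(g)^2g_{32}^2$ holds on all these orbits, and by density it holds on $\operatorname{supp}T$. Near $g_0$ put
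$$w(g)=\frac{\det g}{\lambda(g)^2}\Big(\frac{\bar g_{32}}{g_{32}}\Big)^2,\qquad \phi=\delta(w-\bar w).$$
Then $\phi$ is $F$-valued and vanishes on $\operatorname{supp}T$. For $Y\in\mathfrak g$,
$$w(g_0\exp Y)=1+\operatorname{tr}Y-2(Y_{11}+\bar Y_{44})+2(\bar Y_{22}-Y_{22})+O(|Y|^2).$$
So the differential of $\phi$ depends only on the diagonal of $Y$. It takes the value $4\delta^2\ne0$ on $\operatorname{diag}(\delta,0,0,\delta)\in\mathfrak g$.

The space $\mathfrak g$ is the orthogonal sum of its diagonal matrices and its matrices with zero diagonal. Hence this differential is represented by a nonzero diagonal matrix, which is not nilpotent. This contradicts Lemma 5.

So every odd distribution belonging to $\Pi$ is zero, and Lemma 1 gives Theorem C. ∎
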